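\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Op}{\mathfrak{Op}}
\newcommand{\ad}{\mathfrak{ad}}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\FL}{\mathcal FL^1}

\title{Sharp Commutator Criteria for Magnetic Pseudodifferential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Beals criterion for the magnetic Weyl calculus on $\R^n$ is known for fields with bounded derivatives of all orders. We prove a finite-order version for fields of H\"older class $s>k+\frac n2-1$. Bounded commutators up to order $k+2n+1$ give a symbol with $k$ bounded derivatives, and $k+n+1$ bounded derivatives give bounded commutators up to order $k$. The first implication fails at $s=k+\frac n2-1$, and neither order can be lowered for any field with bounded derivatives. The intrinsic form of the criterion holds for every $s>\frac n2-1$. We also give a criterion with a variable length scale, which covers all polynomial fields, and find exactly the smooth fields for which it is true.
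\end{abstract}

\section{Introduction}

This paper determines how much regularity of the field, and how many commutators, are needed to recognize a magnetic pseudodifferential operator. The results are stated below for operators, and in Section 2 in an intrinsic form. Section 3 contains the main tool, a reproducing formula built from magnetic translations. The positive results are proved in Section 4 and their optimality in Section 5. Section 6 treats unbounded fields. An estimate for Wigner transforms is left to the Appendix.

Throughout, $n\ge2$, $\N=\{0,1,\dots\}$ and $\Xi=\R^n_x\times\R^n_\xi$. For $s\ge0$, $BC^s$ is the space of functions with bounded continuous derivatives up to order $[s]$, the last ones being uniformly H\"older of exponent $s-[s]$ if $s\notin\N$. Thus $BC^\infty(\Xi)=S^0_{0,0}$. Operators on $L^2(\R^n)$ are identified with their kernels $T(p,q)$, and we always write
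$$y=\tfrac12(p+q),\qquad z=p-q .$$

\subsection{The criterion without magnetic field}

Beals \cite{Be} showed that an operator has a symbol in $S^0_{0,0}$ exactly when all its iterated commutators with the positions $Q_j$ and the momenta $D_j=-i\partial_j$ are bounded. Both implications have quantitative forms. Commutators up to order $2n+1$ give a bounded continuous Weyl symbol; see \cite[Proposition 1.5]{AN}. Conversely, regularity greater than $n/2$ in each of $x$ and $\xi$ gives a bounded operator \cite{Bou}. For symbols with spectrum in a ball of radius $R$, Liu \cite{Liu} recently placed the growth exponent in $R$ of the ratio of symbol norm to operator norm between $2n-2$ and $2n+1$.

\subsection{The magnetic quantization}

Let $A$ be a real vector potential, $B_{jl}=\partial_jA_l-\partial_lA_j$ its field, and $\Pi_j=D_j-A_j$. The gauge covariant quantization of \cite{MP,IMP1} is
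\begin{equation}\label{op}
\Op^A(f)(p,q)=e^{i\Gamma(p,q)}\check f(y,z),\qquad \Gamma(p,q)=\int_0^1A(q+\tau z)\cdot z\,d\tau ,
\end{equation}
where $\check f(y,z)=(2\pi)^{-n}\int e^{iz\cdot\xi}f(y,\xi)\,d\xi$. The basic commutators act on kernels by
\begin{equation}\label{ad}
\ad_{Q_j}T=z_jT,\qquad \ad_{\Pi_j}T=\big(-i\partial_{p_j}-i\partial_{q_j}-A_j(p)+A_j(q)\big)T .
\end{equation}
For a word $w=(L_1,\dots,L_N)$ in the letters $Q_j,\Pi_j$, put $|w|=N$ and $\ad_w=\ad_{L_1}\cdots\ad_{L_N}$. We set
$$\|T\|_N=\max_{|w|\le N}\|\ad_wT\|_{\mathbb B(L^2)},$$
with the value $\infty$ unless each of these commutators in turn is bounded.

Iftimie, M\u antoiu and Purice \cite[Theorem 1.1]{IMP2} proved that, for $B\in BC^\infty$,
\begin{equation}\label{IMP}
T\in\Op^A(S^0_{0,0})\iff \|T\|_N<\infty\ \text{ for all }N .
\end{equation}
(They fix the order of the letters. For such fields this makes no difference, since $[\ad_{\Pi_j},\ad_{\Pi_l}]=i\,\ad_{B_{jl}}$.) Cornean, Helffer and Purice gave a proof by Gabor frames \cite{CHP1,CHP2}. The criterion has been extended to operator-valued symbols \cite{DLS} and to super operators \cite{CT}. To our knowledge, all these versions assume $B\in BC^\infty$ and are stated with commutators of all orders. Derivatives are counted in the related trace-class criterion of \cite{AP}, also for $B\in BC^\infty$, and there the field raises the count above its value for $B=0$.

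\subsection{The sharp magnetic Beals criterion; represented version}

We replace smoothness of the field by the hypothesis
\begin{equation}\tag{$H_s$}
A\in C^{s+1}_{\rm loc}(\R^n),\qquad B=dA\in BC^s(\R^n).
\end{equation}
For $s\notin\N$, every closed form of class $BC^s$ has such a potential, by Schauder's estimates. Section 2.1 explains the meaning of \eqref{op} and \eqref{ad} at this regularity. We write $C_B$ for a constant of the form $C(1+\|B\|_{BC^s})^M$, where $C$ and $M$ depend only on $n,k,s$ and on fixed cut-off functions.

\begin{theorem}\label{main}
Let $k\in\N$ and assume $(H_s)$ with $s>k+\frac n2-1$.
\begin{itemize}
\item[(a)] If $\|T\|_{k+2n+1}<\infty$, then $T=\Op^A(f)$ with $\|f\|_{BC^k}\le C_B\|T\|_{k+2n+1}$.
\item[(b)] If $f\in BC^{k+n+1}(\Xi)$, then $\|\Op^A(f)\|_k\le C_B\|f\|_{BC^{k+n+1}}$.
\end{itemize}
\end{theorem}

Letting $k\to\infty$ gives back \eqref{IMP}. The orders are the same as for $B=0$, and all three numbers in the theorem are optimal.

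\begin{theorem}\label{sharp}
Let $k\in\N$.
\begin{itemize}
\item[(i)] There are a smooth potential with polynomially bounded derivatives and $B\in BC^{k+\frac n2-1}$, and an operator $T\notin\Op^A(BC^k)$, such that $\|T\|_N<\infty$ for all $N$.
\item[(ii)] For every smooth potential with $B\in BC^\infty$, there is $T\notin\Op^A(BC^k)$ with $\|T\|_{k+2n}<\infty$.
\item[(iii)] For every smooth potential with $B\in BC^\infty$, there is $f\in BC^{k+n}$ with $\|\Op^A(f)\|_k=\infty$.
\end{itemize}
\end{theorem}

So the implication ``$\|T\|_N<\infty\Rightarrow T\in\Op^A(BC^k)$'' holds for all smooth fields in $BC^s$ \emph{if and only if} $s>k+\frac n2-1$ and $N\ge k+2n+1$. In particular, a smooth bounded field is not enough in any dimension $n\ge 2$. We do not determine the least $s$ for which (b) alone is true.

One may also ask whether \eqref{IMP} holds for unbounded fields. It does not, but it can be restored by a change of length scale. Let $\rho:\R^n\to(0,1]$ be continuous, with
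\begin{equation}\label{temp}
\rho(x)\le C_0\langle x-x'\rangle^{N_0}\rho(x')\qquad(x,x'\in\R^n).
\end{equation}
Let $S(\rho)$ be the space of smooth symbols with $|\partial_x^a\partial_\xi^\alpha f|\le C_{a\alpha}\,\rho(x)^{|\alpha|-|a|}$. Let $d(w)$ be the number of momenta in $w$ minus the number of positions. Let $\mathcal C^A(\rho)$ be the space of kernels $T$ such that $\rho(Q)^{d(w)}\ad_wT$ is bounded for every $w$. For $B=0$, weighted conditions of this kind go back to \cite{Be}.

\begin{theorem}\label{scale}
For any smooth potential $A$, the following are equivalent:
\begin{itemize}
\item[(1)] $|\partial^aB|\le C_a\,\rho^{-2-|a|}$ for all $a\in\N^n$;
\item[(2)] $\Op^A(S(\rho))=\mathcal C^A(\rho)$;
\item[(3)] $\Op^A(S(\rho))\subset\mathcal C^A(\rho)$.
\end{itemize}
\end{theorem}

With $\rho=1$, we see that \eqref{IMP} holds for a smooth field if and only if $B\in BC^\infty$. With $\rho=\langle x\rangle^{-r/2}$, we get a criterion for every field whose derivatives are all $O(\langle x\rangle^r)$, hence for every polynomial field.

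Several ingredients of the proofs are borrowed. Magnetic translations, and the fact that they form a group along each ray, come from \cite{IMP2}. Differentiating a regularization with respect to its scale is Bony's device \cite{Bo}, also used in \cite{IMP2}. Pairing with a trace-class kernel belongs to the Cordes--Kato method (see \cite{AP}), transversal gauges with a moving centre are used in \cite{CHP1}, and the frequency blocks of the Appendix are in the manner of \cite{CM,Bou}. The proofs in \cite{IMP2,CHP1} convert magnetic commutators into ordinary derivatives, which uses up derivatives of $B$. We avoid this conversion. We then estimate the magnetic phases at length $t$ on regions of size $1/t$, where they are uniformly regular.

\section{The criterion in an intrinsic setting}

\subsection{Kernels for non-smooth fields}

Until the end of Section 4 we assume $(H_s)$ with $s>k+\frac n2-1$, and fix $\sigma$ with $\frac n2<\sigma<s+1-k$. If $m\in H^\sigma(\R^{2n})$ is supported in a ball of radius $r$, then
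\begin{equation}\label{trace}
\|m\|_{\rm tr}+\Big\|\int e^{iz\cdot\xi}\,m(x+\tfrac z2,x-\tfrac z2)\,dz\Big\|_{L^1(\Xi)}\le C_r\|m\|_{H^\sigma},
\end{equation}
where $\|\cdot\|_{\rm tr}$ is the trace norm. For the first term, a Fourier series in $p$ gives $m=\sum_\nu\chi(p)e^{i\nu\cdot p}c_\nu(q)$, with $\chi$ a cut-off and $\nu$ in a lattice. The terms have rank one, and $\sum\|c_\nu\|_{L^2}\le C_r\|m\|_{H^\sigma}$ by Cauchy--Schwarz, since $\sigma>n/2$. The second term is bounded by Cauchy--Schwarz and Plancherel.

By duality, the space $\K=H^{-\sigma}_{\rm loc}(\R^{2n})$ contains $\check f$ for $f\in L^\infty$. It also contains every bounded operator $S$, and $|\langle S,m\rangle|\le\|S\|\,\|m\|_{\rm tr}$ for the bilinear pairing of kernels. Functions in $C^{\sigma'}_{\rm loc}$ with $\sigma'>\sigma$ are multipliers of $H^\sigma_{\rm comp}$ and of $\K$. This applies to $A(p)$, $A(q)$ and $e^{\pm i\Gamma}$. Hence \eqref{op} is an injective, weak$^*$ continuous map $L^\infty\to\K$, and \eqref{ad} defines continuous maps $\K\to\mathcal D'$. On bounded operators these are the usual commutators, taken as forms on $C_c^\infty$.

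\subsection{Magnetic derivations and statement of the result}

We have $\Gamma(q,p)=-\Gamma(p,q)$, and an integration by parts in $\tau$ gives
\begin{equation}\label{dG}
\partial_{p_j}\Gamma(p,q)=A_j(p)+\int_0^1\tau\sum_lB_{jl}(q+\tau z)z_l\,d\tau .
\end{equation}
Therefore, for smooth $A$,
\begin{equation}\label{beta}
\ad_{\Pi_j}(e^{i\Gamma}\check f)=e^{i\Gamma}(-i\partial_{y_j}+\beta_j)\check f,\qquad
\beta_j(y,z)=\int_{-1/2}^{1/2}\sum_lB_{jl}(y+\tau z)z_l\,d\tau ,
\end{equation}
while $\ad_{Q_j}$ acts on symbols as $i\partial_{\xi_j}$. These are the magnetic derivations of \cite{IMP2}; they involve $B$ only. For $T\in\K$ we set
$$|T|_N=\max_{|w|\le N}\|g_w\|_{L^\infty}\qquad\text{if }\ \ad_wT=\Op^A(g_w)\ \text{ for }|w|\le N,$$
and $|T|_N=\infty$ if there are no such bounded symbols $g_w$. As functions of the symbol of $T$, both $|T|_N$ and $\|T\|_N$ are independent of the gauge.

\begin{theorem}\label{intr}
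Assume $(H_s)$ with $s>\frac n2-1$. For every $T\in\K$ and every $N\in\N$,
$$|T|_N\le C_B\|T\|_{N+2n+1},\qquad \|T\|_N\le C_B|T|_{N+n+1}.$$
In particular, all the commutators of $T$ are bounded if and only if all the magnetic derivatives of its symbol are bounded functions, and the two Fr\'echet topologies agree.
\end{theorem}

For $B\in BC^\infty$, the symbols with bounded magnetic derivatives are those of $S^0_{0,0}$ \cite[Section 3]{IMP2}. So this extends the intrinsic theorem of \cite[Section 2]{IMP2} from $s=\infty$ to $s>\frac n2-1$. By Theorem \ref{sharp}(i) with $k=0$, it is false for $s=\frac n2-1$.

\section{Averages of magnetic translations}

\subsection{A reproducing formula}

Let $\kappa(c,z)$ be smooth, with compact support in $\{|c|<1,\ |z|<1\}$. For $0\le t\le1$ define
\begin{equation}\label{M}
(\M_t[\kappa]T)(p,q)=\int\kappa(c,tz)\,e^{i\Gamma(p,p+tc)}\,T(p+tc,q+tc)\,e^{i\Gamma(q+tc,q)}\,dc .
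\end{equation}
This is an average of the conjugates $e^{itc\cdot\Pi}Te^{-itc\cdot\Pi}$, cut off to $|z|<1/t$. The operators $\M_t[\kappa]$ are continuous on $\K$, and strongly continuous in $t$.

Fix $\kappa_\emptyset$ as above with $\int\kappa_\emptyset(c,0)\,dc=1$. Obtain $\kappa_w$ from it by applying $\partial_{z_j}$ for each letter $Q_j$ of $w$, and multiplying by $ic_j$ for each letter $\Pi_j$.

\begin{lemma}\label{taylor}
Let $N\ge1$, and suppose $\ad_wT\in\K$ for $|w|\le N$. Then, in $\K$,
\begin{equation}\label{rep}
T=\sum_{|w|<N}\frac{(-1)^{|w|}}{|w|!}\,\M_1[\kappa_w]\ad_wT+\frac{(-1)^N}{(N-1)!}\sum_{|w|=N}\int_0^1t^{N-1}\M_t[\kappa_w]\ad_wT\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The $t$-derivatives of $\Gamma(p,p+tc)$ and $\Gamma(q+tc,q)$ are $-c\cdot A(p+tc)$ and $c\cdot A(q+tc)$. So for a smooth kernel $T$,
$$\frac d{dt}\M_t[\kappa]T=\sum_j\M_t[\partial_{z_j}\kappa]\ad_{Q_j}T+\sum_j\M_t[ic_j\kappa]\ad_{\Pi_j}T .$$
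If $T$ and its first commutators lie in $\K$, then so do the $(\partial_{p_j}+\partial_{q_j})T$. The mollifications of $T$ then converge in $\K$ together with their first commutators, so the identity extends to $T$. Consequently $F(t)=\M_t[\kappa_\emptyset]T$ is of class $C^N$, with $F(0)=T$ and
$$F^{(j)}(t)=\sum_{|w|=j}\M_t[\kappa_w]\ad_wT .$$
Formula \eqref{rep} is Taylor's formula for $F(0)$, expanded at $t=1$.
\end{proof}

\subsection{Estimates for the magnetic phases}

Let
$$\Theta(x;p,q)=\Gamma(p,x+\tfrac z2)+\Gamma(x+\tfrac z2,x-\tfrac z2)+\Gamma(x-\tfrac z2,q).$$
For $0<t\le1$ and $|w|\le k$, consider the amplitudes
\begin{equation}\label{amp}
m_1(x;p,q)=\kappa\Big(\frac{x-y}t,tz\Big)e^{i\Theta(x;p,q)},\qquad
m_2(x;p,q)=t^{|w|}\ad_w\Big[\kappa\Big(\frac{x-y}t,tz\Big)e^{i\Gamma(p,q)}\Big],
\end{equation}
where $\ad_w$ acts in $(p,q)$. Given $x_0\in\R^n$, put $\varphi(p)=\Gamma(p,x_0)$ and use the scaled variables
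$$x=x_0+tx',\qquad p=x_0+tp',\qquad q=x_0+tq' .$$
Define $\widetilde m_j$ by $m_j(x;p,q)=e^{i\varphi(p)-i\varphi(q)}\,\widetilde m_j(x';p',q')$.

\begin{lemma}\label{phase}
The functions $\widetilde m_j$ vanish unless $|x'-y'|<1$ and $|z'|<t^{-2}$. On $\{|x'|<t^{-2}\}\times\R^{2n}$, uniformly in $t$ and $x_0$,
$$\|\widetilde m_1\|_{BC^{s+1}}+\|\widetilde m_2\|_{BC^{s+1-k}}\le C_B .$$
\end{lemma}

\begin{proof}
The cut-off equals $\kappa(x'-y',t^2z')$. This gives the support property, and the derivatives of the cut-off are bounded uniformly in $t$. On its support, for $|x'|<t^{-2}$, the points $p$, $q$ and $x\pm z/2$ lie in the ball $\U=\{|\cdot-x_0|<3/t\}$.

Put $A_0=A-\nabla\varphi$ and $\Gamma_0(p,q)=\Gamma(p,q)-\varphi(p)+\varphi(q)$. By \eqref{dG} with $q=x_0$,
\begin{equation}\label{A0}
A_{0,j}(p)=-\int_0^1\tau\sum_lB_{jl}\big(x_0+\tau(p-x_0)\big)(p-x_0)_l\,d\tau .
\end{equation}
Moreover \eqref{dG} remains true with $(\Gamma_0,A_0)$ in place of $(\Gamma,A)$, and $\Gamma_0$ is antisymmetric. Hence
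$$\|A_0\|_{BC^s(\U)}+\|\nabla\Gamma_0\|_{BC^s(\U\times\U)}\le Ct^{-1}\|B\|_{BC^s}.$$
The phase $\Theta-\varphi(p)+\varphi(q)$ is a sum of three values of $\Gamma_0$ at fixed linear functions of $(x,p,q)$, so its gradient obeys the same bound. Passing to scaled variables multiplies gradients by $t$ and does not increase $BC^s$ norms. Both phases therefore have gradients of $BC^s$ norm at most $C\|B\|_{BC^s}$. This bounds $\widetilde m_1$, and $\widetilde m_2$ for the empty word, in $BC^{s+1}$.

Finally, $t\,\ad_{Q_j}$ and $t\,\ad_{\Pi_j}$ act on the functions $\widetilde m$ as
$$t^2z'_j\qquad\text{and}\qquad -i\partial_{p'_j}-i\partial_{q'_j}-tA_{0,j}(p)+tA_{0,j}(q).$$
Their coefficients are bounded in $BC^s$ on the region considered, so each letter costs at most one derivative.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{intr}}

\subsection{From commutators to symbols}

\begin{proposition}\label{P1}
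For a bounded operator $S$ and $0<t\le1$, we have $\M_t[\kappa]S=\Op^A(f_t)$ with
$$\|f_t\|_{BC^k}\le C_B\,t^{-2n-k}\|S\| .$$
\end{proposition}

\begin{proof}
Suppose first that $S$ is any smooth kernel. Evaluate $e^{-i\Gamma}\M_t[\kappa]S$ at $(x+\frac z2,x-\frac z2)$, take the Fourier transform in $z$, and substitute $p=x+\frac z2+tc$, $q=x-\frac z2+tc$. The symbol is
\begin{equation}\label{ft}
f_t(x,\xi)=t^{-n}\Big\langle S,\ e^{-iz\cdot\xi}\,\kappa\Big(\frac{y-x}t,tz\Big)e^{-i\Theta(x;\cdot,\cdot)}\Big\rangle .
\end{equation}
The test function is a $C^k$ function of $(x,\xi)$ with values in $H^\sigma_{\rm comp}$, and its norm grows polynomially in $\xi$. So \eqref{ft} extends to all $S\in\K$ by continuity, and $f_t\in C^k$.

Up to the factor $e^{-iz\cdot\xi}$, the test function is the complex conjugate of an amplitude $m_1$, with cut-off $\overline{\kappa(-c,z)}$. Let $|a|+|\alpha|\le k$. Differentiating at $x=x_0$ gives
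$$\partial_x^a\partial_\xi^\alpha f_t(x_0,\xi)=t^{-|a|-|\alpha|}\big\langle S,\ e^{-iz\cdot\xi-i\varphi(p)+i\varphi(q)}\,t^{-n}b(p',q')\big\rangle,$$
where $b=(-it^2z')^\alpha\,\overline{\partial_{x'}^a\widetilde m_1(0;\cdot,\cdot)}$. The kernel paired with $S$ is obtained from $b$ by a unitary change of variables and by multiplication with unitary operators on both sides. Its trace norm is therefore $\|b\|_{\rm tr}$.

By Lemma \ref{phase}, $\|b\|_{BC^{s+1-k}}\le C_B$, and $b$ is supported in $\{|y'|\le1,\ |z'|\le t^{-2}\}$. This set is covered by $O(t^{-2n})$ unit balls. A partition of unity and \eqref{trace} give $\|b\|_{\rm tr}\le C_Bt^{-2n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Use \eqref{rep} with $N=k+2n+1$, and apply Proposition \ref{P1} to each $S=\ad_wT$. Since $t^{N-1}t^{-2n-k}=1$, the integral of the symbols converges in $BC^k$. The resulting function is the symbol of $T$, by the continuity of $\Op^A$.
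\end{proof}

\subsection{From symbols to commutators}

For $m$ as in \eqref{amp} and $g\in L^\infty(\Xi)$, consider the form
\begin{equation}\label{I}
\big(I(m,g)u,v\big)=(2\pi t)^{-n}\int_\Xi g(x,\xi)\Big[\iint m(x;p,q)\,e^{iz\cdot\xi}\,u(q)\overline{v(p)}\,dp\,dq\Big]dx\,d\xi .
\end{equation}
Its kernel is $t^{-n}\int m(x;p,q)\check g(x,z)\,dx$.

\begin{proposition}\label{P2}
For $u,v\in L^2$ the bracket in \eqref{I} is integrable on $\Xi$, and
$$\|I(m,g)\|\le C_B\,t^{-n}\|g\|_{L^\infty}.$$
\end{proposition}

\begin{proof}
Cut the $x$-space into cubes of diameter $1/t$. Let $x_0$ be the centre of one of them, and let $\U$ be the ball of radius $3/t$ about $x_0$. For $x$ in this cube, only the values of $u$ and $v$ on $\U$ matter. Put
$$u'(q')=t^{n/2}(e^{-i\varphi}1_{\U}u)(x_0+tq'),$$
define $v'$ in the same way, and let $\xi'=t\xi$. Then $dx\,d\xi=dx'\,d\xi'$, and $t^{-n}$ times the bracket equals
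$$\iint\widetilde m(x';p',q')\,e^{iz'\cdot\xi'}u'(q')\overline{v'(p')}\,dp'\,dq' .$$
By Lemma \ref{phase}, and Lemma \ref{wigner} of the Appendix with $R=t^{-2}$, the $L^1$ norm of this function over the cube is at most $C_Bt^{-n}\|1_{\U}u\|\,\|1_{\U}v\|$. The balls $\U$ have bounded overlap, so we can sum by Cauchy--Schwarz.
\end{proof}

The substitution $x=y+tc$ in \eqref{M} gives
\begin{equation}\label{MI}
\M_t[\kappa]\Op^A(g)=I(m_1,g),\qquad e^{i\Gamma}\,\M^0_t[\kappa]\check g=I(m_0,g).
\end{equation}
Here $\M^0_t$ is \eqref{M} for the zero potential, and $m_0$ is the amplitude $m_2$ for the empty word. The computation is direct for $g\in C_c^\infty$, and both sides are weak$^*$ continuous in $g\in L^\infty$.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Apply Lemma \ref{taylor}, with zero potential and $N=k+n+1$, to the kernel $\check f$. Its commutators are kernels $\check g$, where $g$ is a derivative of $f$ of order at most $N$, up to a constant of modulus one. Multiply by $e^{i\Gamma}$ and use \eqref{MI}. This writes $\Op^A(f)$ as a finite linear combination of operators $I(m_0,g)$ with $t=1$ and of integrals $\int_0^1t^{N-1}I(m_0,g)\,dt$.

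Multiplication by $e^{iz\cdot\xi}$ commutes with the operators \eqref{ad}. Integrating by parts in the bracket of \eqref{I}, one letter at a time, we get for $|w|\le k$
$$\ad_wI(m_0,g)=t^{-|w|}I(m_2,g).$$
By Proposition \ref{P2} the norm of this operator is at most $C_Bt^{-n-k}\|f\|_{BC^N}$. Since $t^{N-1}t^{-n-k}=1$, the commutators can be taken under the integral, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intr}]
It suffices to treat $N=0$ and then apply the result to each $\ad_wT$. The first inequality is Theorem \ref{main}(a) with $k=0$. For the second, use \eqref{rep} at order $n+1$. By \eqref{MI} and Proposition \ref{P2},
$$\|\M_t[\kappa_w]\ad_wT\|\le C_Bt^{-n}|T|_{n+1}\qquad(|w|\le n+1),$$
and this is integrable against $t^n\,dt$.
\end{proof}

\section{Optimality}

In this section we prove Theorem \ref{sharp}.

\subsection{The number of commutators and of derivatives}

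Let $B\in BC^\infty$. By gauge covariance we may take for $A$ the potential \eqref{A0} with $x_0=0$. Then $\Gamma(p,-p)=0$ and $|\partial^aA(p)|\le C_a\langle p\rangle$. By \eqref{dG}, every derivative of $\Gamma$ of positive order is $O(\langle p\rangle+\langle q\rangle)$.

\begin{proof}[Proof of (ii)]
Take nonzero test functions $\phi,\psi\ge0$, supported in $\{|y|<1\}$ and $\{|z-4e_1|<1\}$, with $\phi(0)=1$. Let
$$T=\sum_{R=4,16,64,\dots}T_R,\qquad T_R(p,q)=R^{-k-n}\phi(Ry)\psi(z/R).$$
On the support of $T_R$ we have $R<|p|,|q|<3R$, and $|\ad_wT_R|\le C_wR^{|w|-k-n}$. For fixed $p$, the variable $q$ ranges over a set of measure $O(R^{-n})$, and conversely. Schur's test gives $\|\ad_wT_R\|\le C_wR^{|w|-k-2n}$. The annuli are disjoint, so $\|T\|_{k+2n}<\infty$.

Suppose $T=\Op^A(f)$ with $f\in BC^k$. Let $\theta\ge0$ be a test function equal to $1$ on $\{|z|\le5\}$. Then
$$\Big|\int z_1^k\,\check f(0,z)\,\theta(z/4^J)\,dz\Big|\le C\|\partial_{\xi_1}^kf\|_\infty$$
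uniformly in $J$. But $\check f(0,z)=\sum_RR^{-k-n}\psi(z/R)$, so the integral is at least $J\int z_1^k\psi(z)\,dz$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\phi\ne0$ be a test function supported in $\{|q|<\frac12\}$, and put
$$T(p,q)=\phi(p)u(q),\qquad u(q)=\sum_{\nu\in\mathbb Z^n\setminus\{0\}}|\nu|^{-k}\phi\big(|\nu|(q-\nu)\big).$$
The symbol of $T$ is $f(x,\xi)=\int e^{-iz\cdot\xi}\,(e^{-i\Gamma}T)(x+\frac z2,x-\frac z2)\,dz$. In this integral $|q-2x|<\frac12$ and $q\in\operatorname{supp}u$, so the domain of integration has measure $O(\langle x\rangle^{-n})$. The integrand is $O(\langle x\rangle^{-k})$, and each derivative in $x$ or $\xi$ costs a factor $O(\langle x\rangle)$. Thus $|\partial^\gamma f|\le C_\gamma\langle x\rangle^{|\gamma|-k-n}$, and $f\in BC^{k+n}$.

If $\ad_{Q_1}^kT$ were bounded, it would have finite rank. Its kernel $\phi(p)(p_1-q_1)^ku(q)$ would then be in $L^2$. However, each large $\nu$ with $\nu_1\ge|\nu|/2$ contributes at least $c|\nu|^{-n}$ to the square of the $L^2$ norm, and this series diverges.
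\end{proof}

\subsection{The regularity of the field}

We place a rough field between the two regions that the operator connects. The commutators do not see this field, but the phase $\Gamma$ does.

Write $z=(z_1,z_\perp)$ and $z^*=(6,6,0,\dots,0)$. Let $\zeta$ be a smooth function, positive for $|z-z^*|<1$ and zero elsewhere, and put
$$\Phi(z)=10\,|z_\perp|^2/z_1^2 .$$
On $\operatorname{supp}\zeta$ the gradient of $\Phi$ does not vanish. Its Hessian is invertible there: the $z_\perp$ block is $20z_1^{-2}$ times the identity, with Schur complement $-20|z_\perp|^2z_1^{-4}$. Also $\Phi(\{\zeta>0\})$ is an interval of length greater than $2\pi$.

Let $\FL$ be the Banach algebra of functions with integrable Fourier transform. It contains the compactly supported functions in $BC^r$ for $r>n/2$.

\begin{lemma}\label{lac}
There are real trigonometric polynomials $\eta_J$, bounded in $BC^{n/2}(\R)$, such that
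$$\|\zeta\cdot\eta_J(\Phi)\|_{\FL}\to\infty .$$
\end{lemma}

\begin{proof}
The image of the measure $\zeta^2dz$ under $\Phi$ has a smooth density. Its $2\pi$-periodization $\varpi$ is strictly positive. Put $\zeta_1=\zeta/\varpi(\Phi)$, $\lambda_j=4^j$ and
$$G_J=\sum_{j=1}^J\lambda_j^{n/2}\,\zeta_1\,e^{-i\lambda_j\Phi}.$$
Since the Hessian is invertible, stationary phase shows that the Fourier transform of each term is $O(1)$, uniformly in $j$ and $\xi$. Since $\nabla\Phi\ne0$, it is $O(\lambda_j^{-1})$ unless $|\xi|$ is comparable to $\lambda_j$. (See \cite[Section 7.7]{Ho}.) Hence $\|\widehat G_J\|_\infty\le C$. For a $2\pi$-periodic $\eta$ with Fourier coefficients $\widehat\eta$, we deduce
\begin{equation}\label{test}
2\pi\Big|\sum_{j\le J}\lambda_j^{n/2}\,\widehat\eta(\lambda_j)\Big|=\Big|\int\zeta\,\eta(\Phi)\,G_J\,dz\Big|\le C\|\zeta\cdot\eta(\Phi)\|_{\FL}.
\end{equation}

For odd $n$, take $\eta_J(r)=\sum_{j\le J}\lambda_j^{-n/2}\cos\lambda_jr$. These Weierstrass sums are bounded in $BC^{n/2}$, as $n/2\notin\N$, and the left side of \eqref{test} is $\pi J$.

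For even $n$, use the Riesz product of Salem and Zygmund (see \cite[Chapter V]{Zy}),
$$b_J(r)=\operatorname{Im}\prod_{j\le J}\big(1+iJ^{-1/2}\cos\lambda_jr\big).$$
We have $|b_J|\le(1+1/J)^{J/2}\le e^{1/2}$. The sums of distinct $\pm\lambda_j$ are all different, so $\widehat b_J(0)=0$ and $\widehat b_J(\lambda_j)=\frac12J^{-1/2}$. Let $\eta_J$ be the periodic function of mean zero whose derivative of order $n/2$ is $b_J$. The left side of \eqref{test} is then $\pi J^{1/2}$.
\end{proof}

\begin{proof}[Proof of (i)]
\emph{Step 1: the potentials.} If $k=0$, let $h_J=\arcsin(\varepsilon\eta_J)$, with $\varepsilon>0$ such that $\varepsilon|\eta_J|\le\frac12$ for all $J$. If $k\ge1$, let $h_J$ be the $k$-fold primitive of $\eta_J$ starting at $0$. Choose $a\in C_c^\infty((\frac12,1))$ with $a\ge0$ and $\int a=1$. Choose a real $\theta\in C_c^\infty(\R^{n-1})$ equal to $1$ for $|\omega|\le2$. Set
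$$H_J(\omega)=\theta(\omega)\,h_J(10|\omega|^2),\qquad A_J(p)=a(p_1)H_J(p_\perp/p_1)\,e_1 .$$
The $A_J$ are smooth, supported in a fixed compact subset of $\{\frac12<p_1<1\}$, and bounded in $BC^{k+n/2}$.

Let $x=(0,x_\perp)$ and let $z$ be near $\operatorname{supp}\zeta$. The segment from $x-\frac z2$ to $x+\frac z2$ crosses the whole slab $\{\frac12<p_1<1\}$, so
$$\Gamma_J(x+\tfrac z2,x-\tfrac z2)=\int a(r)\,H_J\Big(\frac{z_\perp}{z_1}+\frac{x_\perp}r\Big)\,dr .$$
Put $E_J(z)=\partial_{x_2}^k\,e^{-i\Gamma_J(x+z/2,\,x-z/2)}\big|_{x=0}$. If $k=0$, then $\operatorname{Im}E_J=-\varepsilon\eta_J(\Phi)$. If $k\ge1$, then
$$E_J=e^{-ih_J(\Phi)}\big(-ic_k(20z_2/z_1)^k\,\eta_J(\Phi)+r_J\big),\qquad c_k=\int a(r)r^{-k}dr>0 .$$
Here $r_J$ and $e^{\pm ih_J(\Phi)}$ involve only derivatives of $h_J$ of order less than $k$. They are thus bounded in $C^{n/2+1}$ near $\operatorname{supp}\zeta$, and act boundedly on the elements of $\FL$ supported in $\operatorname{supp}\zeta$. Also $z_2\neq0$ there. In both cases, Lemma \ref{lac} gives $\|\zeta E_J\|_{\FL}\to\infty$.

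\emph{Step 2: the operators.} By duality there are $g_J\in C_c^\infty(\R^n)$, with $|g_J|\le1$, such that $W_J=\zeta\,\check g_J$ satisfies $|\int E_JW_J\,dz|\to\infty$. The Fourier transforms of the $W_J$ are uniformly bounded. Let $\chi$ be a test function supported in $\{|p-\frac12z^*|<2\}$ and equal to $1$ for $|p-\frac12z^*|\le1$. Define
$$T_J(p,q)=\chi(p)\,W_J(p-q)\,\chi(-q).$$
The potential $A_J$ vanishes on the supports of $\chi(p)$ and $\chi(-q)$, and convolution commutes with $D_j$. So $\ad_wT_J$ is a finite sum of kernels of the same form, with $\chi$ replaced by test functions independent of $J$. Hence $\sup_J\|T_J\|_N<\infty$ for each $N$. On the other hand, the symbol $f_J$ of $T_J$ satisfies
$$\partial_{x_2}^kf_J(0,0)=\int E_JW_J\,dz .$$

\emph{Step 3: gluing.} Everything above takes place in one fixed ball. Choose points $x_J$ such that the translates of this ball by $x_J$ are disjoint and $|x_J|\ge\|A_J\|_{BC^J}$. Let $A$ and $T$ be the sums of the translates of $A_J$ and $T_J$ by $x_J$. Then $A$ is smooth, each of its derivatives is $O(\langle p\rangle)$, and $B\in BC^{k+n/2-1}$. We have $\|T\|_N<\infty$ for all $N$. The symbol of $T$ is $\sum_Jf_J(x-x_J,\xi)$, and its derivative $\partial_{x_2}^k$ is unbounded along the points $(x_J,0)$.
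\end{proof}

\section{Commutator criteria for unbounded fields}

We prove Theorem \ref{scale}. The implication $(2)\Rightarrow(3)$ is trivial.

\subsection{Proof of $(1)\Rightarrow(2)$}

Let $\chi_\mu=\chi(\cdot-\mu)$, $\mu\in\mathbb Z^n$, be a smooth partition of unity with compact supports. For a kernel $T$, put
$$T_{\mu\nu}=\chi_\mu(p)\,T\,\chi_\nu(q),\qquad \lambda=\langle\mu-\nu\rangle,\qquad\rho_\mu=\rho(\mu).$$
Call a family of numbers indexed by $(\mu,\nu)$ \emph{negligible} if it is $O(\lambda^{-M})$ for every $M$. Consider two conditions:
\begin{itemize}
\item[(C)] for every $w$, the family $\rho_\mu^{d(w)}\|\ad_wT_{\mu\nu}\|$ is negligible;
\item[(S)] $T_{\mu\nu}=\Op^A(f_{\mu\nu})$, and for all $a,\alpha$ the family $\rho_\mu^{|a|-|\alpha|}\|\partial_x^a\partial_\xi^\alpha f_{\mu\nu}\|_\infty$ is negligible.
\end{itemize}

\emph{Step 1: {\rm(C)} is equivalent to {\rm(S)}.} The supports of $\chi_\mu$ and $\chi_\nu$ lie in the open ball of centre $\mu$ and radius $r=C\lambda$. The commutators and the symbol of $T_{\mu\nu}$ depend only on the values of $A$ in this ball. Fix $F_1\in C_c^\infty(\R^n;\R^n)$ equal to the identity on the unit ball, and put $F(x)=\mu+rF_1((x-\mu)/r)$. We may then replace $A$ by its pull-back $F^*A$. By (1), \eqref{temp} and $\rho\le1$,
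$$|\partial^a(F^*B)|\le C_a\,(\lambda^{N_0}/\rho_\mu)^{2+|a|}\quad\text{on }\R^n .$$
Now conjugate by the dilation $u\mapsto\rho_\mu^{n/2}u(\rho_\mu\,\cdot)$. The field becomes $\rho_\mu^2(F^*B)(\rho_\mu\,\cdot)$, and each of its $BC^s$ norms is bounded by a power of $\lambda$. The quantities in (C) and (S) become the unweighted norms of the commutators and of the derivatives of the symbol. The constants $C_B$ of Theorem \ref{main} are bounded by powers of $\lambda$, so that theorem gives the equivalence.

\emph{Step 2: {\rm(C)} is equivalent to $T\in\mathcal C^A(\rho)$.} If (C) holds, we sum over $\mu$ and $\nu$ by Schur's test, using $\rho\simeq\rho_\mu$ on $\operatorname{supp}\chi_\mu$.

Conversely, let $T\in\mathcal C^A(\rho)$. Leibniz's rule and $\rho\le1$ give $\rho_\mu^{d(w)}\|\ad_wT_{\mu\nu}\|\le C_w$. Adding $M$ letters $Q_j$ to $w$ lowers $d(w)$, so also
$$\rho_\mu^{d(w)}\|\ad_{Q_j}^M\ad_wT_{\mu\nu}\|\le C_{w,M}.$$
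For large $\lambda$, choose $j$ with $|\mu_j-\nu_j|\ge c\lambda$. If $S$ is supported in $\operatorname{supp}\chi_\mu\times\operatorname{supp}\chi_\nu$, then $\|\ad_{Q_j}S-(\mu_j-\nu_j)S\|\le C\|S\|$. Hence $\|S\|\le C\lambda^{-1}\|\ad_{Q_j}S\|$, and (C) follows.

\emph{Step 3: {\rm(S)} is equivalent to $T\in\Op^A(S(\rho))$.} The symbol $f_{\mu\nu}$ vanishes unless $|x-\frac12(\mu+\nu)|\le C$. On this set $(\rho(x)/\rho_\mu)^{\pm1}\le C\lambda^{N_0}$. So (S) implies $\sum f_{\mu\nu}\in S(\rho)$.

Conversely, let $T=\Op^A(f)$ with $f\in S(\rho)$. Then $\check f_{\mu\nu}=\theta\check f$, where $\theta(x,z)=\chi_\mu(x+\frac z2)\chi_\nu(x-\frac z2)$. For large $\lambda$, choose $j$ as above and write
$$\theta\check f=(\theta z_j^{-M})(z_j^M\check f).$$
For bounded $\lambda$, take $M=0$. Every $x$-derivative of $\theta z_j^{-M}$ has norm $O(\lambda^{-M})$ in $\FL(\R^n_z)$, and $z_j^M\check f$ corresponds to $(i\partial_{\xi_j})^Mf$. Using $\rho\le1$, we get $|\partial_x^a\partial_\xi^\alpha f_{\mu\nu}|\le C\lambda^{-M}\rho(x)^{|\alpha|-|a|}$. This gives (S). \qed

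\subsection{Proof of $(3)\Rightarrow(1)$}

By the closed graph theorem, each map $f\mapsto\rho(Q)^{d(w)}\ad_w\Op^A(f)$ is continuous from $S(\rho)$ to $\mathbb B(L^2)$. Let $\theta$ be a test function equal to $1$ for $|x|\le2$, and write $\rho_0=\rho(x_0)$. The symbols
$$f(x,\xi)=\theta(x-x_0)\,e^{-ih\xi_l},\qquad x_0\in\R^n,\quad0\le h\le\rho_0,$$
form a bounded subset of $S(\rho)$, and $\check f=\theta(y-x_0)\delta(z-he_l)$.

Put $b_j(y)=\beta_j(y,he_l)$ and $\mathcal D_j=-i\partial_j+b_j$. By \eqref{beta}, $\ad_{\Pi_{j_1}}\cdots\ad_{\Pi_{j_r}}\Op^A(f)$ is a shift by $he_l$ with a weight of modulus $|\mathcal D_{j_1}\cdots\mathcal D_{j_r}\theta(\cdot-x_0)|$. Its norm is the supremum of this weight. Therefore
$$|\mathcal D_{j_1}\cdots\mathcal D_{j_r}1|\le C_r\,\rho_0^{-r}\qquad\text{for }|y-x_0|\le1 .$$
The function $\mathcal D_{j_1}\cdots\mathcal D_{j_r}1$ equals $(-i)^{r-1}\partial_{j_1}\cdots\partial_{j_{r-1}}b_{j_r}$ plus a sum of products of at least two factors $\partial^{a_i}b_{j}$, with $\sum_i(1+|a_i|)=r$. By induction on $r$, we get $|\partial^ab_j|\le C_a\rho_0^{-1-|a|}$ on the same ball.

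Now $b_j(x_0+\frac h2e_l)=\int_0^hB_{jl}(x_0+\tau e_l)\,d\tau$, and likewise for the derivatives. Let $G(\tau)=\partial^aB_{jl}(x_0+\tau e_l)$. The bounds for the multi-indices $a$ and $a+e_l$ give
$$\Big|\int_0^{\rho_0}G(\tau)\,d\tau\Big|\le C\rho_0^{-1-|a|},\qquad |G(h)-G(0)|\le C\rho_0^{-2-|a|}\quad(0\le h\le\rho_0).$$
Hence $|G(0)|\le C\rho_0^{-2-|a|}$, which is (1). \qed

\section{Appendix: an estimate for Wigner transforms}

\begin{lemma}\label{wigner}
Let $\sigma>n/2$ and $R\ge1$. Let $m(x;p,q)$ be continuous on $\{|x|<R\}\times\R^{2n}$ and zero for $|y-x|>1$, with $\|m(x;\cdot,\cdot)\|_{BC^\sigma}\le1$ for all $x$. For $u,v\in L^2(\R^n)$, put
$$W(x,\xi)=\iint m(x;p,q)\,e^{iz\cdot\xi}\,u(q)\overline{v(p)}\,dp\,dq .$$
Then $\displaystyle\int_{|x|<R}\int_{\R^n}|W|\,d\xi\,dx\le C_{n,\sigma}\,R^{n/2}\|u\|\,\|v\|$.
\end{lemma}

\begin{proof}
For each $x$, take a Littlewood--Paley decomposition $m=\sum_Lm^L$ in the variables $(p,q)$. Here $L=1,2,4,\dots$, and the spectrum of $m^L$ lies in the ball of radius $2L$. The H\"older bound gives $|m^L|\le CL^{-\sigma}$. At distance $r\ge1$ from the support of $m$, the rapid decay of the convolution kernels gives $|m^L|\le C_M(Lr)^{-M}$ for all $M$. Thus
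$$|m^L(x;p,q)|\le CL^{-\sigma}\langle y-x\rangle^{-n-1}.$$

Define $W_L[u,v]$ like $W$, with $m^L$ in place of $m$. Cauchy--Schwarz in $z$ gives the pointwise bound $|W_L[u,v]|\le CL^{-\sigma}\|u\|\,\|v\|$, and $W=\sum_LW_L[u,v]$. The function $W_L[u,v]$ is a Fourier transform in $z$ of
$$\int m^L(x;p,q)\,u(y-\tfrac z2)\,\overline{v(y+\tfrac z2)}\,dy .$$
The norm of $u(y-\frac z2)\overline{v(y+\frac z2)}$ in $L^2(dy\,dz)$ is $\|u\|\,\|v\|$. Plancherel's theorem and Young's inequality therefore give
\begin{equation}\label{L2}
\|W_L[u,v]\|_{L^2(\{|x|<R\}\times\R^n)}\le CL^{-\sigma}\|u\|\,\|v\| .
\end{equation}

Tile the $\xi$-space by cubes $\mathcal Q$ of side $L$. Let $u_{\mathcal Q}$ and $v_{\mathcal Q}$ be obtained by restricting $\widehat u$ and $\widehat v$ to the concentric cube of side $7L$. The value $W_L[u,v](x,\xi)$ is the pairing of $m^L$ with $e^{-iq\cdot\xi}u(q)\,\overline{e^{-ip\cdot\xi}v(p)}$. It depends only on the frequencies of $u$ and $v$ within distance $2L$ of $\xi$. So $W_L[u,v]=W_L[u_{\mathcal Q},v_{\mathcal Q}]$ for $\xi\in\mathcal Q$. By Cauchy--Schwarz and \eqref{L2},
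$$\int_{|x|<R}\int_{\R^n}|W_L[u,v]|\le C\sum_{\mathcal Q}(RL)^{n/2}L^{-\sigma}\|u_{\mathcal Q}\|\,\|v_{\mathcal Q}\|\le CR^{n/2}L^{n/2-\sigma}\|u\|\,\|v\| .$$
The sum over $L$ converges because $\sigma>n/2$.
\end{proof}

\end{document}
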